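\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\sr}{signrank}

\begin{document}

\title{Stars, Thresholds and Sign-Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A binary concept class has star number $s$. How many dimensions are needed to represent it by halfspaces? The known bounds for the worst case are $2^{s/2}$ and $2^{2^{O(s\log s)}}$. We show that the answer is $2^{\Theta(s)}$. This follows from a structure theorem. If the largest identity and complemented identity submatrices of a Boolean matrix have orders $a$ and $b$, then the matrix is a union of $2^{O(a+b)}$ threshold relations. We also obtain bounds of optimal exponential order for the dimension of posets of height two and for colorings of tournaments.
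\end{abstract}

\maketitle

\section{Introduction}

Many classification problems are solved by making them linear. The points are mapped to a feature space in which every concept becomes a halfspace. The smallest dimension in which this can be done is the \emph{sign-rank} of the concept class. A very different measure of complexity is the \emph{star number}. It is the largest number of points on which some concept has a labeling that stays realizable when any single label is changed, and it governs the number of labels that an active learner must request. The first measure concerns a global geometric representation, while the second concerns small configurations. Does the absence of large stars force a low-dimensional representation? If it does, how low?\medskip

The first question was raised by \citet{LKFS}. \citet{BHHLT} recently answered it by showing that star number $s$ implies sign-rank at most $2^{2^{O(s\log s)}}$. In the other direction, parity functions have sign-rank at least $2^{s/2}$. The second question thus remained open, with an exponential gap between the two bounds. We show that the largest possible sign-rank is $2^{\Theta(s)}$ (Corollary~\ref{cor:sr}).\medskip

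The upper bound comes from a representation that is more restrictive than a linear one. Suppose that we give each concept a number, give each point a number, and mark the pairs in which the concept's number is the larger. Theorem~\ref{thm:main} shows that the positive labels of any class are the union of $2^{O(s)}$ sets of this form, however many concepts and points there are. Exponentially many such sets can be necessary even when the VC dimension is at most four (Proposition~\ref{prop:vc}), and the analogous statement fails when labels may be missing (Proposition~\ref{prop:partial}).\medskip

A small example shows how the argument starts. Table~\ref{tab} lists four concepts on four points.

\begin{table}[h]
\caption{A class whose ones form two threshold relations.}\label{tab}
\begin{tabular}{|c|c|c|c|c|}\hline
 & $x_1$ & $x_2$ & $x_3$ & $x_4$\\ \hline
$h_1$ & 1&1&0&0\\ \hline
$h_2$ & 1&0&0&0\\ \hline
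$h_3$ & 0&0&1&1\\ \hline
$h_4$ & 0&0&0&1\\ \hline
\end{tabular}
\end{table}

One comparison of numbers cannot produce this table, because $h_2$ and $h_4$ rank $x_1$ and $x_4$ in opposite ways. In other words, the table contains a $2\times2$ identity matrix. Now take the entry $(h_2,x_1)$. Keep the rows that vanish at $x_1$ and the columns on which $h_2$ vanishes. Any identity matrix in what remains could be enlarged by this entry. So the remaining block has a smaller largest identity, and here it is a single threshold relation.

In general, a shortest-path argument organizes a matrix into a few families of such simpler blocks, and this yields a bound of $2^{O(s\log s)}$. Removing the logarithm is the main difficulty. The number of families produced in one step grows with $s$. We prove that a constant number of them suffices, except for a part of the matrix that is cheap to cover for other reasons.

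\subsection*{Related Literature}

The star number was introduced by \citet{HY}, and sign-rank by \citet{PS}. Our lower bound is not new. It is the parity example of \citet{LKFS}, which rests on the theorem of \citet{Forster}. \citet{HS} show that a finite class with VC dimension $d$, star number $s$ and threshold dimension $t$ has at most $(1+s+t)^{O(d)}$ concepts. This also bounds the sign-rank, but $t$ can be arbitrarily large when $s=2$.\medskip

The closest papers are \citet{Atminas} and \citet{BHHLT}. Atminas shows that a matrix with no large identity or complemented identity can be cut into a bounded grid of threshold blocks. His bound on the size of the grid is doubly exponential, and \citet{BHHLT} deduce their result from it. We follow Atminas in reducing to blocks with smaller forbidden patterns. We use a cover in place of a grid, so that the costs of overlapping subproblems add instead of multiplying.\medskip

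Several other tools are borrowed. Decomposition along a shortest path is a familiar device for coloring tournaments (see \citealp{KN}). The symmetric game in the appendix is a variant of that of \citet{FR}. Subadditive weights are used in place of measures by \citet{LPSS}. Our sampling step adapts the compression argument of \citet{LW}, which \citet{WHE} apply to regions of disagreement. The new ingredient is Proposition~\ref{prop:key}, whose constants do not depend on the size of the forbidden patterns.

\section{The baseline setting}\label{sec:setting}

A concept class is a matrix $M:H\times X\to\{0,1\}$ with finite sets of rows $H$ (the concepts) and columns $X$ (the points). A \emph{line} is a row or a column. An \emph{entry} is an element of $H\times X$. A \emph{rectangle} is a set $A\times B$ of entries, which we also view as a submatrix.

The \emph{sign-rank} of $M$ is the least rank of a real matrix that is positive at the ones of $M$ and negative at its zeros. The \emph{star number} $s(M)$ is the largest $k$ for which there are rows $u_0,\dots,u_k$ and columns $x_1,\dots,x_k$ such that, for $i,j\ge1$, we have $M(u_i,x_j)\neq M(u_0,x_j)$ exactly when $i=j$.\medskip

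An \emph{identity of order $k$} consists of rows $u_1,\dots,u_k$ and columns $x_1,\dots,x_k$ with $M(u_i,x_j)=1$ exactly when $i=j$. A \emph{co-identity} is defined by exchanging zeros and ones. We write $a(M)$ and $b(M)$ for the largest orders of an identity and a co-identity, with order zero allowed. Splitting a star according to the values of $u_0$ gives one pattern of each kind. Deleting a column from either pattern gives a star. Hence
\begin{equation}\label{eq:star}
\max\{a(M),b(M)\}-1\le s(M)\le a(M)+b(M).
\end{equation}

\begin{definition}
A set $F$ of entries is a \textbf{threshold set} if the sets $\{x:(u,x)\in F\}$, $u\in H$, form a chain under inclusion. For a set $E$ of entries, $\tau(E)$ is the least number of threshold sets, each consisting of ones of $M$, whose union contains every one of $M$ that lies in $E$. We write $\tau(M)=\tau(H\times X)$.
\end{definition}

The function $\tau$ is monotone and subadditive. A threshold set of a submatrix is a threshold set of $M$, so a cover of a submatrix can be used in $M$.

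\subsection{Discussion of the setting}

\noindent{\sc Thresholds:} Threshold sets are also called Ferrers relations or biorders, and $\tau(M)$ is the Ferrers dimension of the complement of $M$ \citep{Riguet,DDF}. Each has the form
\begin{equation}\label{eq:rep}
F=\{(u,x):\alpha(u)>\beta(x)\}
\end{equation}
with $\alpha$ even-valued and $\beta$ odd-valued. To see this, list the distinct sets of the chain as $N_1\subset\dots\subset N_r$. Put $\alpha(u)=2i$ if the set of $u$ is $N_i$. Put $\beta(x)=2j-1$, where $j$ is the first index with $x\in N_j$, or $j=r+1$ if there is none.\medskip

\noindent{\sc From thresholds to halfspaces:} Suppose that $k$ threshold sets, with representations $(\alpha_i,\beta_i)$, have the ones of $M$ as their union. The matrix
\[
-1+\sum_{i=1}^k (k+1)^{\alpha_i(u)-\beta_i(x)}
\]
has rank at most $k+1$. At a one, some term of the sum is at least $k+1$. At a zero, every term is at most $1/(k+1)$. Therefore
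\begin{equation}\label{eq:sr}
\sr(M)\le\tau(M)+1.
\end{equation}

\noindent{\sc Why two patterns:} Excluding only one of the two patterns does not bound the sign-rank. The incidence matrix of a projective plane contains no $2\times2$ block of ones, so it has $b\le3$. Its sign-rank nevertheless grows polynomially with its size \citep{AMY}.

\section{Covering a matrix by thresholds}\label{sec:main}

We start with the example that sets the limit on any upper bound.

\begin{example}\label{ex:parity}
Let $H=X=\mathbb F_2^n$ and $M(u,x)=\langle u,x\rangle$. In a star, $\langle u_i+u_0,x_j\rangle=1$ exactly when $i=j$. The columns of a star are therefore linearly independent, and $s(M)\le n$. By \citet{Forster}, $\sr(M)\ge2^{n/2}$. By \eqref{eq:sr}, $\tau(M)\ge 2^{n/2}-1$.
\end{example}

Our main result shows that, up to the base of the exponential, nothing worse can happen. Throughout, $c=2^{100000}$; we have made no attempt to optimize this constant.

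\begin{theorem}\label{thm:main}
Every matrix $M$ satisfies $\tau(M)\le c^{\,a(M)+b(M)}$.
\end{theorem}

Together with \eqref{eq:star}, \eqref{eq:sr} and Example~\ref{ex:parity}, this gives the following.

\begin{corollary}\label{cor:sr}
For $s\ge1$, the largest sign-rank of a finite class with star number at most $s$ lies between $2^{s/2}$ and $c^{2s+2}+1$.
\end{corollary}

The proof uses three lemmas and one proposition. We abbreviate $a=a(M)$, $b=b(M)$ and $m=\min\{a,b\}$. The first lemma is the observation made about Table~\ref{tab}.

\begin{lemma}\label{lem:extend}
Let $R=A\times B$ be a rectangle, and take an identity of order $j$ in $M$. If the rows of the identity vanish on $B$ and its columns vanish on $A$, then $a(R)\le a-j$. The same holds for co-identities and $b$, with zeros and ones exchanged.
\end{lemma}

\begin{proof}
The given identity and any identity in $R$ together form an identity. The other case is symmetric.
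\end{proof}

The second lemma allows one threshold set to serve many blocks.

\begin{lemma}\label{lem:merge}
Let $A_1,\dots,A_r$ be disjoint sets of rows and $B_1,\dots,B_r$ disjoint sets of columns, some possibly empty. Suppose that $G=\bigcup_{i<j}A_i\times B_j$ consists of ones. If $E_i\subseteq A_i\times B_i$ for each $i$, then
\[
\tau(G\cup E_1\cup\dots\cup E_r)\le\max\{1,\tau(E_1),\dots,\tau(E_r)\}.
\]
\end{lemma}

\begin{proof}
Intersect the sets in a cover of $E_i$ with $A_i\times B_i$; they remain threshold sets. If $F_i\subseteq A_i\times B_i$ are threshold sets, then so is $G\cup\bigcup_iF_i$. Indeed, the set of a row in $A_i$ contains $\bigcup_{j>i}B_j$ and is contained in $\bigcup_{j\ge i}B_j$. Combine in this way the first sets of all the covers, then the second sets, and so on, padding with empty sets.
\end{proof}

Let $D(M)$ be the digraph whose vertices are the lines, with an arc $u\to x$ if $M(u,x)=1$ and an arc $x\to u$ if $M(u,x)=0$. An entry $(u,x)$ \emph{beats} a line $p$ if $u\to p$ or $x\to p$. For lines $p$ and $q$, let $Z(p,q)$ be the set of entries that beat $p$ and do not beat $q$.

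\begin{lemma}\label{lem:path}
Suppose that $D(M)$ is strongly connected. Let $K\ge1$ be such that $\tau(R)\le K$ for every rectangle $R$ with $a(R)+b(R)<a+b$. Then $\tau(Z(p,q))\le21K$ for all lines $p$ and $q$.
\end{lemma}

\begin{proof}
Suppose first that $p\to q$ is an arc. If $p$ is a row, then $M(p,q)=1$ and
\[
Z(p,q)=\{u:M(u,q)=0\}\times\{x:M(p,x)=0\}.
\]
If $p$ is a column, then $M(q,p)=0$ and
\[
Z(p,q)=\{u:M(u,p)=1\}\times\{x:M(q,x)=1\}.
\]
In both cases, Lemma~\ref{lem:extend} with $j=1$ gives $\tau(Z(p,q))\le K$.\medskip

In general, let $p=p_0,p_1,\dots,p_\ell=q$ be a shortest directed path, and let $d$ denote directed distance from $p$. For every entry $(u,x)$, the difference $d(u)-d(x)$ is odd. If it is at least $3$, there is no arc $x\to u$, so the entry is a one. These entries form a single threshold set. If the difference is at most $-3$, the entry is a zero. It remains to cover the sets $Z(p,q)\cap R_i$, where $R_i$ is the rectangle formed by the lines at distance $i$ or $i+1$.\medskip

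An entry of $Z(p,q)\cap R_i$ beats $p_0$ and does not beat $p_\ell$. It therefore lies in $Z(p_k,p_{k+1})$ for some $k$. One of its lines has an arc to $p_k$, which gives $k\le i+2$. The other has an arc from $p_{k+1}$, which gives $i\le k+2$. Only five values of $k$ are possible, so $\tau(Z(p,q)\cap R_i)\le5K$.\medskip

If $i\ge j+4$, every entry formed by a row of $R_i$ and a column of $R_j$ is a one. Apply Lemma~\ref{lem:merge} to each residue class of $i$ modulo $4$, listing the rectangles by decreasing $i$. In total, we use at most $1+4\cdot5K\le21K$ threshold sets.
\end{proof}

To use Lemma~\ref{lem:path}, we need to cover most of the matrix by few sets $Z(p,q)$. This requires some terminology. The \emph{value} of an entry $(u,x)$ at a line $p$ is $M(u,p)$ if $p$ is a column and $M(p,x)$ if $p$ is a row. A \emph{test} is a pair $(p,\varepsilon)$ with $\varepsilon\in\{0,1\}$, and an entry \emph{passes} it if its value at $p$ is $\varepsilon$. Both ``beats $p$'' and ``does not beat $p$'' are tests. For a set $P$ of tests, $[P]$ is the set of entries that pass all of them.

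\begin{definition}
A \textbf{weight} for $M$ is a monotone, subadditive, real-valued function $\omega$ on sets of entries, with $\omega(\emptyset)=0$, such that
\[
\omega(R)\le c^{-j}\quad\text{for every integer $j\ge1$ and rectangle $R$ with }a(R)+b(R)\le a+b-j.
\]
\end{definition}

\begin{proposition}\label{prop:key}
Let $\omega$ be a weight for $M$, and let $P$ be a set of at most $m$ tests. Then there is $S\subseteq P$ with $|S|<64$ and $\omega([S]\setminus[P])<1/4$.
\end{proposition}

\noindent We prove Proposition~\ref{prop:key} in Appendix~\ref{app}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $a+b$. If $a+b=0$, the matrix has no entries and there is nothing to prove.

List the strong components of $D(M)$ so that all arcs between components point forward. The ones whose two lines lie in different components are exactly the entries with an earlier row and a later column. By Lemma~\ref{lem:merge}, it suffices to treat each component, and passing to a component increases neither $a$ nor $b$. So we may assume that $D(M)$ is strongly connected and that $M$ has an entry. Every line then contains a zero and a one. By the induction hypothesis,
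\[
\omega(E)=\tau(E)/c^{a+b}
\]
is a weight. Lemma~\ref{lem:path} gives $\omega(Z(p,q))\le21/c$ for all $p$ and $q$.\medskip

Take a minimal set of columns in which every row has a one. By minimality, each of these columns has a row with a one there and zeros in the others. So the set has at most $a$ members. Likewise, a minimal set of rows in which every column has a zero has at most $b$ members. Choosing the smaller of the two, we obtain at most $m$ lines such that every entry beats one of them. Exchanging zeros and ones, we also obtain at most $m$ lines such that every entry fails to beat one of them.\medskip

Apply Proposition~\ref{prop:key} to the tests ``does not beat $p$'' for $p$ in the first collection. No entry passes all of these tests. We obtain fewer than $64$ lines such that every entry outside a set of weight less than $1/4$ beats one of them. The second collection gives the same statement for lines that are not beaten. Outside the two exceptional sets, every entry lies in one of fewer than $64^2$ sets $Z(p,q)$. Hence
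\[
\omega(H\times X)\le\frac14+\frac14+\frac{21\cdot64^2}{c}<1,
\]
which completes the induction.
\end{proof}

Two remarks on the proof are in order. First, if we skip Proposition~\ref{prop:key} and keep all $m^2$ sets $Z(p,q)$, the same induction gives
\[
\tau(M)\le(21m^2)^{a+b}\qquad(m\ge1).
\]
This bound has a worse order of growth but a reasonable constant. Second, the hypothesis is symmetric in zeros and ones, so the zeros can be covered within the same bounds. Conversely, a threshold set of ones contains at most one diagonal entry of an identity. Bounded covers of both the zeros and the ones therefore exist only when the star number is bounded.

\section{Varying the baseline setting}\label{sec:variants}

We now change one assumption at a time.

\subsection{Infinite classes}

Theorem~\ref{thm:main} remains true for infinite $H$ and $X$ when $a$ and $b$ are finite. A set of entries is a threshold set exactly when its indicator matrix has no identity of order two. A cover by a given number of threshold sets is thus described by Boolean variables subject to constraints that each involve finitely many of them. Theorem~\ref{thm:main} satisfies every finite collection of these constraints, and compactness gives the cover.

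\subsection{Bounded VC dimension}

The class in Example~\ref{ex:parity} has a large VC dimension. For threshold covers, this is not the cause of the exponential growth.

\begin{proposition}\label{prop:vc}
For every $t\ge0$, there is a matrix $M_t$ of VC dimension at most $4$ with $a(M_t)+b(M_t)\le6t+1$ and $\tau(M_t)\ge(3/2)^t$.
\end{proposition}

\begin{proof}
Consider the tournament on $\mathbb Z_3^t$ in which $u\to x$ if $x_i=u_i+1$ at the first coordinate $i$ where the two differ. Put $M_t(u,x)=1$ if $u=x$ or $u\to x$. The first coordinate divides the vertices into three parts. It divides $M_t$ into three diagonal copies of $M_{t-1}$, three blocks of ones and three blocks of zeros.

An identity has at most one of its ones in each block of ones. Its remaining ones lie in a single diagonal block, since any two diagonal blocks are linked by a block of ones. Thus $a(M_t)\le a(M_{t-1})+3$, and the same holds for $b$. Also, $a(M_0)+b(M_0)=1$.\medskip

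Suppose that a threshold set of ones, written as in \eqref{eq:rep}, contains $(u,u)$ and $(v,v)$, where $u\ne v$ and $\alpha(u)\ge\alpha(v)$. It then contains $(u,v)$, so $u\to v$. Its diagonal entries therefore index a transitive subtournament. Such a subtournament meets at most two parts, and by induction it has at most $2^t$ vertices. Hence $\tau(M_t)\ge3^t/2^t$.\medskip

Finally, we claim that on any $k\ge1$ columns, the patterns of the rows together with the two constant patterns number at most $5k-3$. This is clear for $t=0$. If the columns lie in one part, it follows by induction on $t$. If they meet two parts, the count is at most $(5k-6)+1+2$. If they meet three, it is at most $(5k-9)+2$. Since $22<2^5$, no five columns are shattered.
\end{proof}

\subsection{Missing labels}

A \emph{partial} matrix has some undefined entries, which impose no restriction in the definition of sign-rank. Lemma~\ref{lem:path} used the fact that every row and column are joined by an arc. Without this, the conclusion fails completely.

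\begin{proposition}\label{prop:partial}
Partial matrices with no fully defined $2\times2$ submatrix can have arbitrarily large sign-rank.
\end{proposition}

\begin{proof}
This is a standard counting argument. Let the defined entries be the $k=N(p+1)$ incidences of a projective plane with $N$ points and prime order $p\ge17$. By \citet{Warren}, $k$ quadratic polynomials in $\ell\le k$ variables have at most $(8ek/\ell)^\ell$ nowhere-zero sign patterns. This is less than $2^k$ when $k\ge8\ell$. The entries of a matrix of rank at most $r$ are quadratic in $\ell=2Nr$ variables. So some labeling of the incidences has sign-rank greater than $\lfloor(p+1)/16\rfloor$.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Dimension of posets}

The dimension of a poset is the least number of linear extensions whose intersection is the poset. Consider a finite poset with lower level $H$ and upper level $X$, and let $M(u,x)=1$ when $u<x$. Then $a$ is the size of the largest induced matching in the comparability graph, and co-identities are the \emph{standard examples} of dimension theory.

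\begin{corollary}
Such a poset has dimension at most $c^{a+b}+2$. The dimension can be as large as $2^{\Omega(a+b)}$.
\end{corollary}

\begin{proof}
Cover the zeros by Theorem~\ref{thm:main}. For each threshold set, list the elements by increasing $\alpha$ or $\beta$. This is a linear extension that places $x$ below $u$ for every $(u,x)$ in the set. Two further extensions, which put $H$ first and order each level in opposite ways, handle the pairs within a level.

Conversely, the pairs $(u,x)$ reversed by one linear extension form a threshold set of zeros. The complement of the matrix in Example~\ref{ex:parity} therefore gives dimension at least $2^{n/2}-1$, with $a+b\le2n+2$.
\end{proof}

\subsection{Coloring tournaments}

The dichromatic number of a tournament is the least number of transitive subtournaments that cover its vertices. A \emph{matching of order $q$} consists of distinct vertices $x_1,y_1,\dots,x_q,y_q$ such that $x_i\to y_j$ exactly when $i=j$.

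\begin{corollary}
The largest dichromatic number of a finite tournament with no matching of order $q+1$ is $2^{\Theta(q)}$.
\end{corollary}

\begin{proof}
Put $M(u,x)=1$ if $u=x$ or $u\to x$. In an identity, at most one of the ones has the form $(v,v)$, and the others form a matching. So $a\le q+1$. The zeros of a co-identity correspond to arcs that form disjoint paths and cycles. At least a third of these arcs can be chosen vertex-disjoint, and they form a matching. So $b\le3q$.

As in the proof of Proposition~\ref{prop:vc}, the entries $(v,v)$ in a threshold set of ones index a transitive subtournament. The dichromatic number is therefore at most $c^{4q+1}$. The tournaments in that proof have no matching of order $3t+2$ and have dichromatic number at least $(3/2)^t$.
\end{proof}

\section{Concluding remarks}

A class with star number $s$ can be described by $2^{O(s)}$ comparisons of numbers, and hence by halfspaces in $2^{O(s)}$ dimensions. Both bounds are optimal up to the constant in the exponent. We have not determined that constant, and our value is surely far too large. We also leave open whether sign-rank is polynomial in $s$ when the VC dimension is fixed. Proposition~\ref{prop:vc} shows that threshold covers alone cannot establish this.

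\appendix

\section{Proof of Proposition~\ref{prop:key}}\label{app}

If $m<64$, take $S=P$. So assume that $m\ge64$, and put $T=\lfloor m/2\rfloor$.

A \emph{$k$-fan} is a set of $k$ tests that prescribe the same value and whose lines are all rows or all columns. It is \emph{heavy} if, for each of its tests, the entries that fail this test and pass the other $k-1$ have weight at least $2^{-4000k}$. We first show that heavy fans are the only obstacle to discarding tests. We then show that large heavy fans do not exist.

\begin{lemma}\label{lem:compress}
Let $1\le k_0\le T$, and suppose that there is no heavy $k$-fan with $k_0\le k\le T$. Then every set $P$ of fewer than $2^{500T}$ tests has a subset $S$ with
\[
|S|<4k_0\qquad\text{and}\qquad\omega([S]\setminus[P])<2^{-3000k_0}.
\]
\end{lemma}

\begin{proof}
Let $\eta=2^{-3000k_0}$, and choose $S\subseteq P$ to minimize
\[
\omega([S]\setminus[P])+\eta\,\frac{|S|}{|S|+1}.
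\]
Comparison with $S=P$ shows that $\omega([S]\setminus[P])<\eta$. Let $r=|S|$. For $\sigma\in S$, comparison with $S\setminus\{\sigma\}$ and subadditivity give
\[
\omega\bigl([S\setminus\{\sigma\}]\setminus[S]\bigr)\ge\frac{\eta}{r(r+1)}.
\]

Suppose that $r\ge4k_0$, and let $k=\min\{\lceil r/4\rceil,T\}\ge k_0$. There are four kinds of test, so $S$ contains a $k$-fan. Either $r\le4k$ or $k=T$, and in both cases $r+1\le2^{500k}$. The displayed weight is then at least $2^{-3000k_0-1000k}\ge2^{-4000k}$. By monotonicity, the fan is heavy, which is a contradiction.
\end{proof}

\begin{lemma}\label{lem:fan}
There is no heavy $t$-fan with $16\le t\le T$.
\end{lemma}

Proposition~\ref{prop:key} follows from the two lemmas with $k_0=16$, because $m\le2T+1<2^{500T}$.

\begin{proof}[Proof of Lemma~\ref{lem:fan}]
Suppose otherwise, and take the largest $t\in[16,T]$ for which a heavy $t$-fan exists. The definition of a weight is invariant under transposing $M$ and under exchanging zeros and ones. We may therefore assume that the fan consists of tests $(z_1,0),\dots,(z_t,0)$ on columns. Let $A_j$ be the set of rows that have a one at $z_j$ and zeros at the other $t-1$ columns. Then
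\[
\omega(A_j\times X)\ge\theta:=2^{-4000t}\qquad(j=1,\dots,t).
\]
Since $b\ge2t$, we have the following.
\begin{equation}\label{eq:poor}
\text{A rectangle with no co-identity of order $t$ has weight at most $c^{-t}<\theta/2$.}
\end{equation}

A \emph{frame} $W$ specifies, for each $j$, a co-identity of order $t$ with rows $v_{j1},\dots,v_{jt}\in A_j$ and columns $y_{j1},\dots,y_{jt}$. Frames exist by \eqref{eq:poor}. A frame has $t^2$ \emph{positions} $(j,k)$. An entry $(u,x)$ \emph{meets} the position $(j,k)$ if
\[
M(v_{jk},x)=0\qquad\text{or}\qquad M(u,y_{jk})=1.
\]
Let $G_i(W)$ be the set of entries of $A_i\times X$ that meet at least a quarter of the positions of $W$.\medskip

\noindent\emph{Step 1: every set $G_i(W)$ has weight at most $2^{-6000t}$.}

Let $(u,x)\in G_i(W)$. Suppose first that $M(v_{jk},x)=0$ for at least $t^2/8$ positions. Then there are an index $k$ and a set $J\not\ni i$ with $|J|\ge t/8-1$ such that $(u,x)$ lies in
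\[
A_i\times\{x':M(v_{jk},x')=0\text{ for all }j\in J\}.
\]
The rows $v_{jk}$ and columns $z_j$, for $j\in J$, form an identity, and these columns vanish on $A_i$. By Lemma~\ref{lem:extend}, this rectangle has weight at most $c^{-|J|}$.

Otherwise, $M(v_{jk},x)=M(u,y_{jk})=1$ for at least $t^2/8$ positions. Then there are an index $j$ and a set $K$ with $|K|\ge t/8$ such that $(u,x)$ lies in
\[
\{u':M(u',y_{jk})=1\text{ for all }k\in K\}\times\{x':M(v_{jk},x')=1\text{ for all }k\in K\}.
\]
By the co-identity case of Lemma~\ref{lem:extend}, this rectangle has weight at most $c^{-|K|}$.

There are at most $2t2^t\le 2^{2t}$ rectangles of these two forms, and $t/8-1\ge t/16$. Hence
\[
\omega(G_i(W))\le2^{2t}c^{-t/16}\le2^{-6000t}.
\]

\noindent\emph{Step 2: for some $i$, there are a set $E\subseteq A_i\times X$ with $\omega(E)\ge\theta/2$ and frames $W_1,\dots,W_n$, with $n=10^6m^2$, such that every entry of $E$ meets at least $2/5$ of their $nt^2$ positions.}

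Let $g(W',W)$ be the average of $M(v,y)$ over the rows $v$ of $W'$ and the columns $y$ of $W$, counted with multiplicity. The finite zero-sum game with payoff $g(W',W)-g(W,W')$ is symmetric and has value zero. So there is a distribution $\pi$ on frames such that
\begin{equation}\label{eq:game}
\mathbb E_{W\sim\pi}\bigl[g(W',W)+1-g(W,W')\bigr]\ge1\qquad\text{for every frame }W'.
\end{equation}
Draw $W$ from $\pi$ and a position $(j,k)$ uniformly at random, and put
\[
\varphi(u)=\Pr[M(u,y_{jk})=1],\qquad\psi(x)=\Pr[M(v_{jk},x)=0].
\]
The left side of \eqref{eq:game} is the average of $\varphi$ over the rows of $W'$ plus the average of $\psi$ over its columns. Let $U=\{\varphi<1/2\}$ and $V=\{\psi<1/2\}$. By \eqref{eq:game}, no frame has all its rows in $U$ and all its columns in $V$. So for some $i$, the rectangle $(A_i\cap U)\times V$ has no co-identity of order $t$. By \eqref{eq:poor}, the set
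\[
E=(A_i\times X)\setminus(U\times V)
\]
has weight at least $\theta/2$. Each $(u,x)\in E$ has $\varphi(u)\ge1/2$ or $\psi(x)\ge1/2$.\medskip

Draw $W_1,\dots,W_n$ independently from $\pi$. We use the Vapnik--Chervonenkis inequality together with Sauer's lemma \citep[Chapters 12 and 13]{DGL}: for a family of sets of VC dimension at most $m$, the probability that some empirical frequency in $n$ independent draws errs by more than $\varepsilon$ is at most $8(n+1)^me^{-n\varepsilon^2/32}$.

Both $M$ and its transpose have VC dimension at most $m$, since a shattered set supports an identity and a co-identity of its own size. Apply the inequality with $\varepsilon=1/10$ to each of the $2t^2$ random lines $v_{jk}$ and $y_{jk}$. The total probability of failure is at most
\[
16t^2(n+1)^me^{-n/3200}<1.
\]
For some choice of frames, the empirical versions of $\varphi$ and $\psi$ are thus within $1/10$ of $\varphi$ and $\psi$ everywhere. These frames have the required property.\medskip

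\noindent\emph{Step 3: the case $2t>T$.}

By Step 2, $E\subseteq\bigcup_\ell G_i(W_\ell)$. In this case $m<4t$, so $n\le2^{3t}$. Step 1 gives $\omega(E)\le2^{-5997t}<\theta/2$, a contradiction.\medskip

\noindent\emph{Step 4: the case $2t\le T$.}

Now $n$ may be too large for a union bound. We instead find a part of $E$ with large weight on which a single frame works.

By the maximality of $t$, Lemma~\ref{lem:compress} applies with $k_0=2t$. Put $\eta=2^{-6000t}$. Let $\mathcal L$ be the list of the $2nt^2$ lines of $W_1,\dots,W_n$, with multiplicity. Since $2nt^2\le10^6(2T+1)^4<2^{500T}$, the lemma gives the following for every set $P$ of tests with at most one test on each line of $\mathcal L$ and none on other lines.
\begin{equation}\label{eq:compress}
\text{There is $S\subseteq P$ with $|S|<8t$ and $\omega([S]\setminus[P])<\eta$.}
\end{equation}

Call a line $p$ \emph{open} for a set $S$ of tests if, for both $\varepsilon=0$ and $\varepsilon=1$, the entries of $E\cap[S]$ with value $\varepsilon$ at $p$ have weight at least $\eta$.

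Draw $N=1600t$ lines independently and uniformly from $\mathcal L$. Fix a set of fewer than $8t$ of the $N$ indices and a value for each, and let $S$ be the resulting set of tests. Consider the event that more than $1/20$ of $\mathcal L$ is open for $S$, while none of the other draws is open for $S$. Conditioning on the chosen draws shows that its probability is at most $(19/20)^{N-8t}\le e^{-79t}$. The number of choices of indices and values is at most
\[
2^{8t}\sum_{r\le8t}\binom Nr\le(400e)^{8t}\le e^{56t}.
\]
We can therefore fix a sample for which none of these events occurs.\medskip

The values at the sampled lines divide $E$ into at most $2^N$ parts. So there is a set $P$ of tests, one for each sampled line, with
\[
\omega(E\cap[P])\ge2^{-N}\theta/2=2^{-5600t-1}.
\]
Take $S\subseteq P$ as in \eqref{eq:compress}. An entry of $[S]$ that fails a test of $P$ lies in $[S]\setminus[P]$, so no sampled line is open for $S$. By the choice of the sample, at most $1/20$ of $\mathcal L$ is open for $S$.

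For each line of $\mathcal L$ that is not open, choose a test on it such that the entries of $E\cap[S]$ failing this test have weight less than $\eta$. Let $P'$ be the set of these tests, and take $S'\subseteq P'$ as in \eqref{eq:compress}. An entry of $(E\cap[S])\setminus[P']$ either fails one of the fewer than $8t$ tests in $S'$ or lies in $[S']\setminus[P']$. Thus $Y=E\cap[S]\cap[P']$ satisfies
\begin{equation}\label{eq:Y}
\omega(Y)\ge2^{-5600t-1}-8t\eta>2^{-6000t}.
\end{equation}
In particular, $Y$ is nonempty.

All entries of $Y$ have the same value at each line of $\mathcal L$ that is not open. At most $1/10$ of the $nt^2$ positions involve an open line. Any one entry of $Y$ meets at least $2/5$ of the positions, so at least $3/10$ of the positions are met by every entry of $Y$. By averaging, $Y\subseteq G_i(W_\ell)$ for some $\ell$. Step 1 now contradicts \eqref{eq:Y}.
\end{proof}

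\end{document}
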